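\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~A}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Cubic prime graphs]{Finite groups whose prime graphs are cubic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C15; Secondary 05C25}
\keywords{character degree; prime graph; cubic graph}

\begin{abstract}
The prime graph $\Delta(G)$ of a finite group $G$ records which primes, and which products of two distinct primes, divide the degree of an irreducible character of $G$. Tong-Viet proved that $K_4$ is the only cubic graph arising in this way. We give a short proof of his theorem, which needs no enumeration of cubic graphs and no case analysis of maximal subgroups.
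\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\cd(G)$ be the set of degrees of the characters in $\Irr(G)$, and let $\rho(G)$ consist of the primes dividing at least one of these degrees. The \emph{prime graph} $\Delta(G)$ has $\rho(G)$ as its set of vertices, distinct primes $p$ and $q$ being adjacent when some member of $\cd(G)$ is a multiple of $pq$. Lewis's survey \cite{Lewis} describes many restrictions on the shape of this graph. Our subject is the following one, due to Tong-Viet \cite{TV}.

\begin{theoremA}
Let $G$ be a finite group. Then $\Delta(G)$ is $3$-regular if and only if $\Delta(G)\cong K_4$.
\end{theoremA}

The proof in \cite{TV} first reduces to four graphs, using Brooks' theorem, the Moret\'o--Tiep four-prime theorem and the main theorem of \cite{TVtri} on triangle-free prime graphs. For nonsolvable $G$ it then shows that the quotient by the solvable radical is almost simple, lists the possible socles, and eliminates the four graphs with the help of Dickson's list of subgroups of $\PSL_2(q)$.

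Regular prime graphs of solvable groups were later determined by Morresi Zuccari \cite{MZ}. For arbitrary groups, the structure theorems of \cite{AT,ACDPS,SAK} can replace the reduction to four graphs, but they leave the triangular prism. The paper \cite{EKM}, which excludes larger analogues of the prism, quotes Theorem~A for the prism itself. We use none of these results.

Our proof rests on two counts. If $G$ is solvable, then two closed neighborhoods contain all the edges of $\Delta(G)$, and a cubic graph has too many edges for this. If $G$ is nonsolvable, we take a minimal nonsolvable quotient $G/N$. A character of $N$ either extends to $G$, or all its relative degrees have a common prime divisor. This forces each vertex not dividing $|G:N|$ to lie in two triangles, and counting shows that a counterexample has at least six primes dividing $|G:N|$. Thus all the small simple groups are disposed of before $G/N$ is identified. Only $G/N\cong\SL_2(2^f)$ remains, and there the prime $2$ completes a triangle to a $K_4$.

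Besides standard facts, we quote three lemmas: Lemma~\ref{disconnected} on disconnected graphs, Lemma~\ref{known} on simple groups and their automorphisms, and Lemma~\ref{twoprimes} on relative degrees. Except for Lemma~\ref{known}(2), these are also inputs to \cite{TV} in some form. Like the original proof, ours depends on the classification of finite simple groups.

Several ideas are borrowed. From \cite{TV} we take the connectedness argument, the use of \cite[Chapter~12]{Isaacs} for solvable groups, and the independence of the primes not dividing $|G:N|$. The two triangles appear in \cite[Lemma~4.5]{TV} for the quotient $\SL_2(2^f)$, where they are obtained from its maximal subgroups. The common prime divisor in Lemma~\ref{common} is a standard fact; compare \cite{Moreto} and the proof of \cite[Lemma~4.2]{TVtri}. Our treatment of odd degrees over $\SL_2(2^f)$ resembles a step in \cite[Lemma~4.3]{TVtri}. What is new is to apply the common prime divisor to an arbitrary minimal nonsolvable quotient, and to replace the case analyses by counting.

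Section~\ref{sec2} contains preliminaries. Solvable groups are treated in Section~\ref{sec3} and nonsolvable groups in Section~\ref{sec4}. Section~\ref{sec5} gives some examples.

Groups are finite, and our notation follows \cite{Isaacs}. The set of prime divisors of an integer $m$ is $\pi(m)$, and $\pi(G)=\pi(|G|)$. For $N\unlhd G$ and $\theta\in\Irr(N)$, the \emph{relative degrees} of $\theta$ in $G$ are the numbers $\chi(1)/\theta(1)$ with $\chi\in\Irr(G|\theta)$.

\section{Prime graphs of groups}\label{sec2}

We use the following facts freely. Let $N\unlhd G$ and $\theta\in\Irr(N)$. Each relative degree of $\theta$ is an integer which divides $|G:N|$ and is divisible by $|G:I_G(\theta)|$ \cite[6.11, 11.29]{Isaacs}. In particular $\Delta(N)$, like $\Delta(G/N)$, is a subgraph of $\Delta(G)$. If $\theta$ extends to $G$, then by Gallagher's theorem its set of relative degrees is $\cd(G/N)$ \cite[6.17]{Isaacs}. By the Ito--Michler theorem \cite{Michler}, $\rho(G)=\pi(G)$ when $G$ has no nontrivial abelian normal subgroup. Applying this to a composition factor, we see that $2\in\rho(G)$ for every nonsolvable $G$.

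The next result is due to P\'alfy and to Lewis and White; see \cite[Corollary~4.2, Theorems~4.3 and 6.4]{Lewis}.

\begin{lemma}\label{disconnected}
Suppose that $\Delta(G)$ is disconnected.
\begin{enumerate}
\item If $G$ is solvable, then $\Delta(G)$ has exactly two components. Both are complete, and their orders $n_1\le n_2$ satisfy $n_2\ge 2^{n_1}-1$.
\item If $G$ is nonsolvable, then $\Delta(G)$ has an isolated vertex.
\end{enumerate}
\end{lemma}

A \emph{diamond} is a $K_4$ with one edge removed. All the graph theory we need is in the following lemma.

\begin{lemma}\label{cubic}
Suppose that $\Delta(G)$ is a cubic graph of order $n$ other than $K_4$. Then $n$ is even, $n\ge6$, and $\Delta(G)$ contains no $K_4$. If it contains a diamond, then $n\ge8$.
\end{lemma}

\begin{proof}
The graph has $3n/2$ edges, so $n$ is even, and hence $n\ge6$. It is connected, since otherwise Lemma~\ref{disconnected} would give $n_1=n_2=4$ and $4\ge15$. A $K_4$ would be a component, so there is none.

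Suppose that $n=6$ and that there is a diamond, with missing edge $bc$. The two vertices outside it can be adjacent only to each other, to $b$ and to $c$. Both are therefore adjacent to $b$, which then has four neighbors, a contradiction.
\end{proof}

\section{Prime graphs of solvable groups}\label{sec3}

The solvable case follows from an observation which does not involve regularity.

\begin{lemma}\label{cover}
Let $G$ be solvable and nonabelian. There are primes $r$ and $s$, possibly equal, such that every member of $\cd(G)$ divides a member of $\cd(G)$ which is a multiple of $r$ or of $s$.
\end{lemma}

\begin{proof}
Choose $K\unlhd G$ maximal with $G/K$ nonabelian, and let $\chi\in\Irr(G)$. By \cite[Lemma~12.3]{Isaacs} there are two possibilities.

In the first, $G/K$ is an $r$-group, and we put $s=r$. If $r\nmid\chi(1)$, then $\chi_K$ is irreducible. So $\chi\lambda\in\Irr(G)$ for a nonlinear $\lambda\in\Irr(G/K)$, and $r$ divides $\lambda(1)$.

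In the second, $G/K$ is a Frobenius group whose kernel $F/K$ is an elementary abelian $r$-group. Let $s$ be a prime divisor of $|G:F|$, and let $\psi\in\Irr(F)$ lie under $\chi$. By \cite[Theorem~12.4]{Isaacs}, either $r$ divides $\psi(1)$, and hence $\chi(1)$, or $|G:F|\psi(1)\in\cd(G)$. The latter degree is a multiple of both $s$ and $\chi(1)$.
\end{proof}

\begin{theorem}\label{solvable}
If $G$ is solvable and $\Delta(G)$ is cubic, then $\Delta(G)\cong K_4$.
\end{theorem}

\begin{proof}
Suppose not, and let $n=|\rho(G)|$. For a prime $p$, let $B(p)$ consist of $p$ and its neighbors, with $B(p)=\emptyset$ if $p\notin\rho(G)$. By Lemma~\ref{cover}, every edge has both ends in $B(r)$ or both ends in $B(s)$.

Each of these sets has at most four vertices. By Lemma~\ref{cubic} it spans at most five edges, and at most four if $n=6$. Hence $3n/2\le10$, so that $n=6$, and then $9\le 8$, a contradiction.
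\end{proof}

\section{Prime graphs of nonsolvable groups}\label{sec4}

We first record what we need about simple groups.

\begin{lemma}\label{known}
Let $X$ have a unique minimal normal subgroup $S^k$, where $S$ is nonabelian simple.
\begin{enumerate}
\item \emph{(\cite[Main Theorem]{LM}).} If $k>1$, then $\Delta(X)$ is complete.
\item \emph{(\cite[Proposition~2.8]{DKP}).} If $k=1$, and $r,p$ are distinct nonadjacent vertices of $\Delta(X)$ with $r\nmid|S|$, then $S$ is of Lie type in characteristic $p$.
\item \emph{(\cite[Proposition~2.7]{DKP}).} If $k=1$ and $S\cong\PSL_2(q)$, then each prime divisor $r$ of $|X:S|$ is adjacent in $\Delta(X)$ to all primes in $\pi(q^2-1)-\{r\}$.
\item \emph{(\cite{White}).} If $|\pi(S)|\ge6$ and $\Delta(S)$ is not complete, then $S$ is $\mathrm J_1$, $\mathrm M_{23}$, $\PSL_2(q)$, ${}^2\mathrm B_2(q)$, $\PSL_3(q)$ or $\PSU_3(q)$. In the last three families, the vertices other than the defining characteristic are pairwise adjacent.
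\end{enumerate}
\end{lemma}

\begin{lemma}\label{six}
Let $X$ be as in Lemma~\ref{known}. If $|\pi(X)|\ge6$ and no vertex of $\Delta(X)$ has more than three neighbors, then $X\cong\SL_2(q)$ with $q$ even.
\end{lemma}

\begin{proof}
Every vertex is nonadjacent to at least two others, so $k=1$ by (1). By (2), a prime in $\pi(X)-\pi(S)$ would force $S$ to have two defining characteristics. In the few such groups every prime divisor of $|\Out(S)|$ divides $|S|$ \cite{Atlas}. Hence $\pi(X)=\pi(S)$.

As $\Delta(S)$ contains no $K_5$, part (4) leaves $\mathrm J_1$, $\mathrm M_{23}$ and $\PSL_2(q)$. The prime $2$ has at least four neighbors in $\Delta(\mathrm J_1)$, from the degrees $56,76,120$, and in $\Delta(\mathrm M_{23})$, from the degrees $770,990$. The same holds for $\PSL_2(q)$ with $q$ odd, from the degrees $q\pm1$. So $S\cong\SL_2(q)$ with $q$ even. Finally $|\pi(q^2-1)|\ge5$, so (3) gives $X=S$.
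\end{proof}

Next we turn to relative degrees.

\begin{lemma}[{\cite[Lemma~4.2]{TVtri}}]\label{twoprimes}
Let $N\unlhd L$ with $L/N$ nonabelian simple, and let $\theta\in\Irr(N)$. Then either some relative degree of $\theta$ in $L$ is divisible by two distinct primes, or $\theta$ extends to $L$ and $L/N\cong\mathrm A_5$ or $\PSL_2(8)$.
\end{lemma}

In either case, the relative degrees of $\theta$ in $L$ are not all powers of a single prime.

\begin{lemma}\label{common}
Let $N\unlhd G$, where $G/N$ has a nonabelian minimal normal subgroup. Suppose that $\theta\in\Irr(N)$ does not extend to $G$. Then there are distinct primes $t,u\in\pi(G/N)$ such that $t$ divides every relative degree of $\theta$ in $G$, and $tu$ divides at least one of them.
\end{lemma}

\begin{proof}
If $\theta$ is not $G$-invariant, let $t$ be any prime divisor of $|G:I_G(\theta)|$. If it is invariant, then by \cite[Corollary~11.31]{Isaacs} there are a prime $t$ and a Sylow $t$-subgroup $P/N$ of $G/N$ such that $\theta$ does not extend to $P$. All members of $\Irr(P|\theta)$ then have degree divisible by $t\theta(1)$, and every $\chi\in\Irr(G|\theta)$ restricts to a sum of them. In both cases $t$ divides every relative degree.

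Let $L/N$ be a nonabelian simple subnormal subgroup of $G/N$. By Lemma~\ref{twoprimes}, there are $\psi\in\Irr(L|\theta)$ and a prime $u\ne t$ dividing $\psi(1)/\theta(1)$. If $\chi\in\Irr(G)$ lies over $\psi$, then $\psi(1)$ divides $\chi(1)$, so $tu$ divides $\chi(1)/\theta(1)$.
\end{proof}

Now let $G$ be nonsolvable, and choose $N\unlhd G$ maximal with $G/N$ nonsolvable. All proper quotients of $G/N$ are solvable, so $G/N$ has a unique minimal normal subgroup, and this subgroup is nonabelian. Put
\[
\sigma=\pi(G/N)=\rho(G/N),\qquad \tau=\rho(G)-\sigma .
\]
Then $2\in\sigma$, and $|\sigma|\ge3$ by Burnside's theorem. For $\theta\in\Irr(N)$, the facts recalled in Section~\ref{sec2} give the following.
\begin{enumerate}
\item[(a)] If $\chi\in\Irr(G|\theta)$ and $r\in\tau$ divides $\chi(1)$, then $r$ divides $\theta(1)$.
\item[(b)] If $\theta$ extends to $G$, then each prime divisor $r$ of $\theta(1)$ is adjacent to every prime in $\sigma-\{r\}$.
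\end{enumerate}

The next lemma is the main step.

\begin{lemma}\label{large}
If $\Delta(G)$ is a cubic graph other than $K_4$, then $|\sigma|\ge6$.
\end{lemma}

\begin{proof}
Let $n=|\rho(G)|$. By Lemma~\ref{cubic}, $n\ge6$ and $\Delta(G)$ contains no $K_4$.

\smallskip
{\bf Claim 1.} The set $\tau$ is independent. If $|\sigma|\ge4$, then every edge with an end in $\tau$ lies in a triangle.

Let $r\in\tau$ be adjacent to $s$. Take $\chi\in\Irr(G)$ with $rs\mid\chi(1)$, and $\theta\in\Irr(N)$ under $\chi$. By (a), $r\mid\theta(1)$. If $\theta$ extends to $G$, then (b) shows that $|\sigma|=3$ and that $\sigma$ is the set of neighbors of $r$. In particular $s\in\sigma$.

Otherwise take $t$ and $u$ as in Lemma~\ref{common}, so that $tu\,\theta(1)$ divides a member of $\cd(G)$. If $s\in\tau$, then $rs\mid\theta(1)$ and $\{r,s,t,u\}$ spans a $K_4$. Hence $s\in\sigma$. If $s=t$, then $\{r,s,u\}$ is a triangle. If $s\ne t$, then $rst\mid\chi(1)$, and $\{r,s,t\}$ is a triangle.

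\smallskip
{\bf Claim 2.} $|\sigma|\ge4$.

Suppose that $|\sigma|=3$. Then $|\tau|\ge3$, and by Claim~1 every vertex of $\tau$ is adjacent to all of $\sigma$. So $|\tau|=3$ and $\sigma$ is independent. By Lemma~\ref{common}, every $\theta\in\Irr(N)$ extends to $G$, and then by (b) no prime in $\sigma$ divides $\theta(1)$. Together with (a), this gives $\rho(N)=\tau$. Now $N$ is solvable, since $2\notin\rho(N)$, and $\Delta(N)$ has three components. This contradicts Lemma~\ref{disconnected}(1).

\smallskip
{\bf Claim 3.} Every vertex of $\tau$ lies in a diamond, and $|\sigma|\ge3|\tau|$.

Let $r\in\tau$. By Claims~1 and~2, its three neighbors lie in $\sigma$, and each is adjacent to another of them. They do not form a triangle, so they form a path $b,a,c$, and $\{r,a,b,c\}$ spans a diamond.

It remains to show that no other $r'\in\tau$ shares a neighbor with $r$. The neighbors of $r$ and of $a$ all lie in the diamond, so $r'$ is adjacent to neither. If $r'$ were adjacent to $b$, the neighbors of $b$ would be $r,a,r'$, and the edge $r'b$ would lie in no triangle. This contradicts Claim~1, and the same argument applies to $c$.

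\smallskip
If $\tau$ is empty, then $|\sigma|=n\ge6$. Otherwise Claim~3 and Lemma~\ref{cubic} give $n\ge8$ and $|\sigma|\ge3n/4\ge6$.
\end{proof}

\begin{theorem}\label{nonsolvable}
If $G$ is nonsolvable and $\Delta(G)$ is cubic, then $\Delta(G)\cong K_4$.
\end{theorem}

\begin{proof}
Suppose not. By Lemmas~\ref{large} and~\ref{six}, $|\sigma|\ge6$ and $G/N\cong\SL_2(q)$ with $q$ even. Thus $q>4$ and $\cd(G/N)=\{1,q-1,q,q+1\}$. The sets $\pi(q-1)$ and $\pi(q+1)$ are disjoint cliques containing at least five primes in all, and $\Delta(G)$ has no $K_4$. So each has at least two elements, and one of them, say $T$, is a triangle. We show that every $x\in T$ is adjacent to $2$. Then $T\cup\{2\}$ spans a $K_4$, a contradiction.

Let $y$ be the neighbor of $x$ outside $T$. Take $\chi\in\Irr(G)$ with $xy\mid\chi(1)$, and $\theta\in\Irr(N)$ under $\chi$. It suffices to prove that $\chi(1)$ is even, so assume that it is odd.

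Suppose first that $\theta$ is $G$-invariant. The Schur multiplier of $G/N$ is trivial \cite[V.25.7]{Huppert}, so $\theta$ extends to $G$ \cite[Theorem~11.7]{Isaacs}. Since $|\sigma|\ge6$, (b) forces $\theta(1)=1$, and hence $\chi(1)\in\cd(G/N)$. As $x\mid\chi(1)$, we get $\pi(\chi(1))=T$, although $y\notin T$.

So $H=I_G(\theta)/N$ is a proper subgroup of $G/N$. Its index divides $\chi(1)$, so $H$ contains a Sylow $2$-subgroup $U$ of $G/N$. Any two distinct Sylow $2$-subgroups generate $\SL_2(q)$, because they are simultaneously conjugate to the upper and lower unitriangular groups. Therefore $H$ normalizes $U$. The normalizer of $U$ has index $q+1$, so $q+1$ divides $\chi(1)$.

If $T=\pi(q+1)$, then $T\cup\{y\}$ spans a $K_4$. If $T=\pi(q-1)$, then $x$ has two neighbors in $T$ and at least two in $\pi(q+1)$. Both are impossible.
\end{proof}

\begin{proof}[\bf Proof of Theorem~A]
The graph $K_4$ is $3$-regular, and Theorems~\ref{solvable} and~\ref{nonsolvable} give the converse.
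\end{proof}

\section{Examples}\label{sec5}

The graph $K_4$ occurs in both Theorem~\ref{solvable} and Theorem~\ref{nonsolvable}. For a solvable example, take a direct product of nonabelian $p$-groups for four different primes $p$. A nonsolvable example, noted in \cite{TV}, is $\mathrm A_7$, whose nontrivial degrees are $6,10,14,15,21,35$.

The case $|\sigma|=3$ in Lemma~\ref{large} needs its own argument because edges meeting $\tau$ need not then lie in triangles. Following \cite{TVtri}, let $N$ be a solvable group with $\cd(N)=\{1,11,23\}$, and let $G=\mathrm A_5\times N$. Then $\sigma=\{2,3,5\}$ and $\tau=\{11,23\}$, and $\Delta(G)$ is the complete bipartite graph on these two sets. Claim~2 shows that no third prime can be added to $\tau$ in this configuration.

\end{document}
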